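\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ncr}{\mathit{cr}}
\newcommand{\rcr}{\overline{\mathit{cr}}}
\DeclareMathOperator{\conv}{conv}

\title{Crossing Number for Maximal Graphs of Bounded Pathwidth:\\ Simpler Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Biedl, Chimani, Derka, and Mutzel proved that the crossing number of a maximal graph of pathwidth~3 can be computed in linear time, and that a straight-line drawing on an $O(n)\times O(n)$-grid attains it. We give a short, self-contained proof. One formula places all vertices on the grid so that they are the corners of a chain of nested triangles, and convexity then determines every crossing.

We also give a short proof of their $4w^3$-approximation for maximal graphs of pathwidth~$w$. It yields a ratio that does not depend on~$w$.
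\end{abstract}

\section{Introduction}

The crossing number $\ncr(G)$ counts the crossings in a best possible drawing of a graph $G$ in the plane. The rectilinear crossing number $\rcr(G)\ge\ncr(G)$ does the same for straight-line drawings; see~\cite{Schaefer} for a survey. Bounded width alone does not make the problem tractable: Hlin\v{e}n\'y and Khazaliya~\cite{HK} showed that computing $\ncr(G)$ is NP-hard for simple graphs of pathwidth~13. General upper bounds are known for graphs of bounded pathwidth and for interval graphs~\cite{WT,DKMW}, but they are stated in terms of vertex degrees and can be far from the optimum.

The main theorem of Biedl, Chimani, Derka, and Mutzel~\cite{BCDM} solves the problem exactly for \emph{maximal} graphs of pathwidth~3. In linear time, they compute $\ncr(G)$ and a straight-line drawing on a $28n\times29n$-grid that attains it. We know of no other proof. Theirs constructs the drawing twice. The first construction is incremental and inserts vertices into wedges inside and outside the current outer triangle. The second rebuilds the drawing on the grid, using slope estimates for the different kinds of edges and a case analysis of the usable grid points. The same paper gives a $4w^3$-approximation for maximal graphs of pathwidth $w\ge4$.

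\paragraph{Contribution.}
We reprove their main theorem in full, with a smaller grid. For a maximal graph $G$ of pathwidth~3 we show in Section~\ref{sec:exact}:
\begin{itemize}
\item $\ncr(G)=\rcr(G)$, and this number can be computed in linear time.
\item An optimal good straight-line drawing on a $12n\times12n$-grid, with no anchor edge crossed, can be found in linear time.
\end{itemize}
The simplification is to make \emph{every} vertex a corner in one chain of nested triangles. Each edge is then a side of a triangle or joins two corners. In the latter case it crosses each intermediate triangle once, by convexity. So we need no wedges, no insertions into inner faces, and no second construction. The grid bound comes down to one comparison of three slopes.

For maximal graphs of pathwidth $w\ge4$ we show in Section~\ref{sec:higher}:
\begin{itemize}
\item A poly-line drawing on a $4n\times wn$-grid with at most $138\,\ncr(G)$ crossings can be found in linear time. The ratio is at most $44$ if $w\le7$.
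\end{itemize}
This improves the ratio of~\cite{BCDM} for every $w\ge 4$. A short averaging argument replaces their analysis of overlapping clusters. We do not treat their $2$-approximation for non-maximal graphs of pathwidth~3.

Several ideas come from~\cite{BCDM}: the age-order, the halving of the singletons in the manner of Zarankiewicz, the use of three rays with singletons one step off the rays (their Appendix~B), and the lower bound of Lemma~\ref{lem:lower}, which was already short. The crossing count in Lemma~\ref{lem:highupper} parallels their Appendix~E, for a different drawing. We use none of their statements without proof.

\section{Preliminaries}

Graphs are simple, with $n$ vertices and $m$ edges. A drawing is \emph{good} if adjacent edges do not cross, no two edges cross twice, and no three edges cross in one point. Every graph has a good drawing with $\ncr(G)$ crossings~\cite{Schaefer}.

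We need Zarankiewicz' bound~\cite{Zarankiewicz}
\begin{equation}\label{eq:Z}
\ncr(K_{3,k})\ \ge\ Z(k):=\lfloor (k-1)^2/4\rfloor ,
\end{equation}
which has the following folklore proof. View a good drawing of $K_{3,k}$ as $k$ stars with three common leaves. Since $K_{3,3}$ is not planar, among any three stars some two cross. Mantel's theorem says that a triangle-free graph on $k$ vertices has at most $\lfloor k^2/4\rfloor$ edges. Hence at least $\binom k2-\lfloor k^2/4\rfloor=Z(k)$ pairs of stars cross.

\paragraph{Path decompositions and the age-order.}
A \emph{path decomposition} is a sequence of vertex sets, called \emph{bags}, such that each vertex lies in a non-empty run of consecutive bags and each edge lies within a bag. Its \emph{width} is the largest bag size minus one, and the \emph{pathwidth} is the least possible width. A graph of pathwidth $w$ is \emph{maximal} if no edge can be added without raising the pathwidth. In such a graph, all bags of all decompositions of width $w$ are cliques.

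When the vertices are numbered $1,\dots,n$, we call smaller vertices \emph{older} and write $P_t$ for the set of older neighbors, or \emph{predecessors}, of~$t$. The following normal form is standard.

\begin{lemma}\label{lem:order}
The vertices of a maximal graph of pathwidth $w$ can be numbered in $O(n+m)$ time so that each $P_t\cup\{t\}$ is a clique, $|P_t|=\min(t-1,w)$, and $P_{t+1}\subseteq P_t\cup\{t\}$ for $t<n$.
\end{lemma}
\begin{proof}
As its bags are cliques, the graph is an interval graph. The algorithm of Booth and Lueker~\cite{BL} orders the maximal cliques of an interval graph in $O(n+m)$ time so that those containing any given vertex are consecutive. This is a path decomposition of width $w$. Number the vertices in order of first appearance in it.

Let $X_{w+1}=\{1,\dots,w+1\}$, and consider $t=w+2,\dots,n$ in turn. Every vertex $p<t$ that has a neighbor $\ge t$ lies in the first bag containing $t$, so there are at most $w$ such vertices. Thus some vertex of $X_{t-1}$ has no neighbor $\ge t$. Replace it by $t$ to obtain $X_t$. Then $X_{w+1},\dots,X_n$ is a path decomposition of width $w$, so its bags are cliques. Hence $P_t=\{1,\dots,t-1\}$ for $t\le w+1$, and $P_t=X_t\setminus\{t\}$ for $t>w$.
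\end{proof}

\section{Exact Algorithm for Maximal Pathwidth-3 Graphs}\label{sec:exact}

Let $G$ be a maximal graph of pathwidth~3, numbered as in Lemma~\ref{lem:order}. If $n\ge5$, permute the clique $\{1,2,3,4\}$ so that $4\in P_5$. Define $P_{n+1}$ to be any triple in $P_n\cup\{n\}$ that contains~$n$.

Call $t\ge4$ a \emph{singleton} if $P_{t+1}=P_t$, and let $4=d_1<\dots<d_\kappa=n$ be the other vertices $\ge4$. Put $T_0=\{1,2,3\}$ and $T_i=P_{d_i+1}$. Consecutive triples differ in one vertex, so for $1\le i\le\kappa$ we can write
\[
T_{i-1}=\{a_i,b_i,c_i\},\qquad T_i=\{a_i,b_i,d_i\}.
\]
Let $S_i=\{t: d_i<t<d_{i+1}\}$ for $0<i<\kappa$, and $S_0=S_\kappa=\emptyset$. The edges of $G$ are exactly those of the triangle $T_0$, those from each $d_i$ to $T_{i-1}$, and those from each singleton in $S_i$ to $T_i$. The edges of the triangles $T_i$ are the \emph{anchor edges}.\footnote{They include the anchor edges of~\cite{BCDM}, whose anchor triangles each lie in two $4$-cliques. If the youngest vertices of these cliques are $s<t$, then the triangle is $P_t$, which is some $T_i$.} We will show that $\ncr(G)$ equals
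\[
N:=\sum_{i=1}^{\kappa-1}Z(|S_i|+2)=\sum_{i=1}^{\kappa-1}\left\lfloor\frac{(d_{i+1}-d_i)^2}{4}\right\rfloor .
\]

\paragraph{Drawing algorithm.}
Split each $S_i$ into an \emph{inner} and an \emph{outer} half whose sizes differ by at most one. \emph{Stage} $i$ consists of the outer half of $S_{i-1}$, the inner half of $S_i$, and $d_i$, in this order. List the vertices $1,2,3$ followed by stages $1,\dots,\kappa$. Give $1,2,3$ the colors $0,1,2$, and give all of stage $i$ the color of $c_i$. Then every $T_i$ has one vertex of each color.

Let $e_0=(1,0)$, $e_1=(0,1)$, $e_2=(-1,-1)$, with indices modulo~3. If the vertex in position $j\in\{0,\dots,n-1\}$ of the list has color $\gamma$, place it at
\begin{equation}\label{eq:place}
3(n+j)\,e_\gamma+\begin{cases}e_{\gamma+1}&\text{if it is a singleton,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Draw all edges straight. This is the whole algorithm.

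To analyze it, fix a stage $i$ and write $a,b$ for $a_i,b_i$. Let $z_0=c_i$, let $z_1,\dots,z_{r+1}=d_i$ be the vertices of the stage, and let $\Delta_j=\conv\{a,b,z_j\}$; see Fig.~\ref{fig:stage}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.25,yscale=1.15]
\coordinate (a) at (0,1.8); \coordinate (b) at (0,-1.8);
\coordinate (z0) at (1.5,0); \coordinate (z1) at (3,0.28);
\coordinate (z2) at (4.5,0.28); \coordinate (z3) at (6,0.28);
\coordinate (z4) at (8.5,0);
\filldraw[fill=black!12] (a)--(b)--(z0)--cycle;
\foreach \j in {1,2,3,4} {\draw (a)--(z\j)--(b);}
\draw[very thick] (z0)--(z1) (z0)--(z2) (z0)--(z4) (z3)--(z4);
\foreach \v in {a,b,z0,z1,z2,z3,z4} {\node[circle,fill,inner sep=1.4pt] at (\v) {};}
\node[left] at (a) {$a$}; \node[left] at (b) {$b$};
\node[left] at (1.4,0) {$z_0$}; \node[right] at (z1) {\raisebox{9pt}{$z_1$}};
\node[right] at (z2) {$z_2$}; \node[above] at (6,0.5) {$z_3$};
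\node[right] at (z4) {$z_4$};
\end{tikzpicture}
\caption{A stage with $r=3$ singletons (schematic). Sides are thin, spokes are bold, and everything from earlier stages lies in the gray triangle $\Delta_0$.}
\label{fig:stage}
\end{figure}

\begin{lemma}\label{lem:nested}
For $0\le j\le r$, the point $z_j$ lies in the interior of $\Delta_{j+1}$. Moreover, no $z_h$ lies in the interior of a segment $z_0z_l$ or $z_lz_{r+1}$.
\end{lemma}
\begin{proof}
Since $e_0+e_1+e_2=0$, an invertible linear map permutes these vectors cyclically. So we may assume that the stage has color~0. Up to swapping $a$ and $b$, we then have
\[
a=(0,\alpha),\quad b=(-\beta,-\beta),\quad z_j=(\rho,\varepsilon),\qquad 3n\le\alpha,\beta,\rho\le 6n-3,\quad\varepsilon\in\{0,1\}.
\]
The vectors $z_j-a$, $z_{j+1}-z_j$, and $z_j-b$ all point to the right. The middle one has $x$-coordinate at least $3$ and $y$-coordinate in $\{-1,0,1\}$. Their slopes therefore satisfy
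\[
\frac{\varepsilon-\alpha}{\rho}\ <\ -\frac13\ \le\ \operatorname{slope}(z_{j+1}-z_j)\ \le\ \frac13\ <\ \frac{\varepsilon+\beta}{\rho+\beta}.
\]
Hence $a,b,z_j$ are not collinear, and $z_{j+1}-z_j=\lambda(z_j-a)+\mu(z_j-b)$ with $\lambda,\mu>0$. So $z_j=(z_{j+1}+\lambda a+\mu b)/(1+\lambda+\mu)$ is interior to $\Delta_{j+1}$.

The second claim holds because $z_0$ and $z_{r+1}$ lie on the line $y=0$, while $z_1,\dots,z_r$ lie on the line $y=1$.
\end{proof}

The rest of the analysis makes no use of coordinates.

\begin{lemma}\label{lem:upper}
The drawing is good, has exactly $N$ crossings, and has no crossing on an anchor edge.
\end{lemma}
\begin{proof}
Let stage $i$ have $p$ singletons from $S_{i-1}$ and $q=r-p$ from $S_i$. Every edge outside $T_0$ belongs to exactly one stage, as one of the following:
\begin{itemize}
\item a \emph{side} $az_j$ or $bz_j$, for $1\le j\le r+1$;
\item a \emph{spoke} $z_0z_j$ for $1\le j\le p$, or $z_lz_{r+1}$ for $p<l\le r$, or $z_0z_{r+1}$.
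\end{itemize}
Let $j<l$. By Lemma~\ref{lem:nested}, all of $\Delta_j$ except its base $ab$ lies in the interior of $\Delta_l$. So sides neither cross each other nor pass through any $z_h$. Also, $z_l$ is farther from the line $ab$ than every point of $\Delta_j$. Hence
\begin{equation}\label{eq:spoke}
\text{the open segment $z_jz_l$ lies in the interior of $\Delta_l$ and outside $\Delta_j$.}
\end{equation}
Thus the vertices of stage $i$ and the interiors of its edges lie in $\Delta_{r+1}\setminus\Delta_0=\conv T_i\setminus\conv T_{i-1}$. These regions are disjoint from each other and from $\conv T_0$, so we can examine each stage separately.

By Lemma~\ref{lem:nested}, no spoke passes through a vertex. In particular, spokes with a common end meet only there. Spokes without a common end have the form $z_0z_j$ and $z_lz_{r+1}$ with $j<l$. The first lies in $\Delta_j$ and the second avoids it, so they do not cross.

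Every crossing is therefore between a spoke $z_jz_l$ and a side $az_h$ or $bz_h$, and \eqref{eq:spoke} forces $j<h<l$. Conversely, for each such $h$ the spoke runs from the interior of the convex set $\Delta_h$ to its exterior, and so meets its boundary exactly once. It meets neither the line $ab$ nor $z_h$, so it crosses exactly one of the two sides. The spoke thus has $l-j-1$ crossings, and the stage has
\[
\binom p2+\binom q2+(p+q)=\binom{p+1}2+\binom{q+1}2 .
\]
Summing over the stages, the two halves of a set $S_i$ of size $s$ contribute
\[
\binom{\lfloor s/2\rfloor+1}{2}+\binom{\lceil s/2\rceil+1}{2}=\left\lfloor\frac{(s+1)^2}{4}\right\rfloor=Z(s+2),
\]
which gives $N$ in total. The drawing is good: it is straight-line, no edge passes through a vertex, and three edges crossing in one point would include two sides or two spokes. Finally, each anchor edge is an edge of $T_0$ or a side with $h=r+1$ in some stage, and these are not crossed.
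\end{proof}

\begin{lemma}\label{lem:lower}
Every good drawing of $G$ has at least $N$ crossings.
\end{lemma}
\begin{proof}
For $0<i<\kappa$, the edges between $T_i$ and $S_i\cup\{c_i,d_{i+1}\}$ form a copy $B_i$ of $K_{3,|S_i|+2}$. By~\eqref{eq:Z}, it has at least $Z(|S_i|+2)$ crossings. If $h<i$, then all vertices of $B_h$ are at most $d_i$, whereas each edge of $B_i$ not incident to $c_i$ has an end larger than $d_i$. So all common edges of $B_h$ and $B_i$ are incident to $c_i$ and do not cross each other. No crossing is counted twice.
\end{proof}

\begin{theorem}\label{thm:exact}
Every maximal graph $G$ of pathwidth~3 satisfies $\ncr(G)=\rcr(G)=N$. In $O(n)$ time one can compute this number and a good straight-line drawing that attains it, lies on a $12n\times12n$-grid, and has no crossing on an anchor edge.
\end{theorem}
\begin{proof}
Lemmas~\ref{lem:upper} and~\ref{lem:lower} give $N\le\ncr(G)\le\rcr(G)\le N$. The coordinates in~\eqref{eq:place} are integers of absolute value less than $6n$. Since $m<3n$, the numbering takes $O(n)$ time. From it, we obtain $N$, the list, the colors, and the coordinates with constant work per vertex.
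\end{proof}

\section{Approximation Algorithm for Higher Pathwidth}\label{sec:higher}

Now let $G$ be a maximal graph of pathwidth $w\ge4$, numbered as in Lemma~\ref{lem:order}. Repeated use of $P_{t+1}\subseteq P_t\cup\{t\}$ gives
\begin{equation}\label{eq:interval}
P_s\cap P_t=\{p\in P_t: p<s\}\qquad\text{for } s<t .
\end{equation}
Let $f(k)=\sum_{j=3}^k(j-2)$, which is $\binom{k-1}2$ for $k\ge1$, and let $g(k)=(k+1)f(k)$. We will bound the crossings from both sides in terms of
\[
A=\sum_{t-s\ge2}f(|P_s\cap P_t|)\qquad\text{and}\qquad B=\sum_t g(|P_t|).
\]

\paragraph{Drawing algorithm.}
Assign signs to the vertices in increasing order. If $p<v$ are the two oldest predecessors of some vertex, let $\sigma(v)=-\sigma(p)$. If $v$ has no such $p$, let $\sigma(v)=1$. There is at most one such $p$: by~\eqref{eq:interval}, the set $\{p\in P_t:p<v\}$ can only shrink as $t>v$ grows.

Sort the edges by their younger end, breaking ties by their older end, both increasingly. Let $y(e)\in\{1,\dots,m\}$ be the rank of $e$. Place vertex $v$ at
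\[
x(v)=2\sigma(v)(n-v),\qquad y(v)=\max\{y(e): e\text{ is incident to }v\}.
\]
Draw an edge $e=uv$ with $x(u)<x(v)$ as the poly-line through
\[
(x(u),y(u)),\quad (x(u)+1,y(e)),\quad (x(v)-1,y(e)),\quad (x(v),y(v)).
\]
Its middle segment, possibly a single point, is its \emph{bar}. The other two are its \emph{legs}.

\begin{lemma}\label{lem:highupper}
The drawing has at most $A+B$ crossings.
\end{lemma}
\begin{proof}
The values $x(v)$ are distinct even integers. On a vertical line with odd $x$-coordinate, each edge $e$ can only be at its own height $y(e)$. In the strip $|x-x(v)|<1$ we see the legs at $v$, which meet only in $v$, and bars of edges not incident to $v$. These bars have distinct heights, all different from $y(v)$. So no edge passes through a vertex, and each crossing is between the bar of an edge $e$ and the leg at $v$ of an edge $e'$, where $x(v)$ is strictly between the $x$-coordinates of the ends of $e$, and $y(e')<y(e)<y(v)$.

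Let $e=pt$ with $p<t$. The condition on $x(v)$ gives $|x(v)|<|x(p)|$, so $v>p$. From $y(e')<y(e)$ we get $v\le t$, hence $v<t$. The edge $vt$, if present, is ranked after $e$, so both ends of $e'$ are older than $t$. From $y(e)<y(v)$ we see that $v$ has a neighbor $\ge t$, so $v\in P_t$ by~\eqref{eq:interval}. Finally, $|x(v)|>|x(t)|$, so the condition on $x(v)$ forces $\sigma(v)=\sigma(p)$.

Fix $t$, write $P_t=\{p_1<\dots<p_k\}$, and let $v=p_j$. Since $\sigma(p_1)\ne\sigma(p_2)$, there is no choice for $p$ if $j\le2$, and there are at most $j-2$ choices otherwise. The number of choices for $e'$ is at most
\[
|P_v|+(t-1-v)\ \le\ (k+1)+|\{s: p_j<s\le t-2\}| .
\]
Multiply by $j-2$ and sum over $3\le j\le k$. By~\eqref{eq:interval}, the result is $g(k)+\sum_{s\le t-2}f(|P_s\cap P_t|)$. Summing over $t$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:A}
$A\le10\,\ncr(G)$.
\end{lemma}
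\begin{proof}
Take an optimal good drawing. For $s<t$, let $\chi(s,t)$ count the crossings between edges with younger end $s$ and edges with younger end $t$. These numbers sum to $\ncr(G)$.

For $t-s\ge2$, let $u=\lfloor(s+t)/2\rfloor$. By~\eqref{eq:interval}, every vertex of $P_s\cap P_t$ is a predecessor of all three of $s,u,t$. So~\eqref{eq:Z} gives
\[
Z(|P_s\cap P_t|)\le\chi(s,u)+\chi(u,t)+\chi(s,t).
\]
Sum over all such $s,t$. A given pair occurs at most twice as $(s,u)$, at most twice as $(u,t)$, and at most once as $(s,t)$. The right-hand sides thus sum to at most $5\,\ncr(G)$. The lemma follows since $f(k)\le2Z(k)$ for all $k$.
\end{proof}

\begin{lemma}\label{lem:B}
$B\le34\,\ncr(G)$ if $w\le7$, and $B\le128\,\ncr(G)$ if $w\ge8$.
\end{lemma}
\begin{proof}
Euler's formula gives $\ncr(G)\ge m-3n+6=\sum_{t\ge5}(|P_t|-3)\ge1$. For $k=4,5,6,7$ we have $g(k)=15,36,70,120$, so $g(k)\le30(k-3)$. The vertices $t\le4$ contribute $g(3)=4$ to $B$. Hence $B\le4+30\,\ncr(G)\le34\,\ncr(G)$ if $w\le7$.

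Let $w\ge8$. Since $g(k)\le kw^2/2$ for $k\le w$, we have $B\le mw^2/2$. Every vertex lies in a clique of size $w+1$, so $m\ge wn/2\ge4n$. The crossing lemma of Ajtai et al.\ and Leighton states that $\ncr(G)\ge m^3/(64n^2)$ whenever $m\ge4n$; see~\cite{AZ}. Thus $\ncr(G)\ge mw^2/256\ge B/128$.
\end{proof}

\begin{theorem}\label{thm:higher}
Given a maximal graph $G$ of pathwidth $w\ge4$, one can compute in $O(n+m)$ time a poly-line drawing on a $4n\times wn$-grid with at most two bends per edge and at most $138\,\ncr(G)$ crossings. If $w\le7$, it has at most $44\,\ncr(G)$ crossings.
\end{theorem}
\begin{proof}
The ratios follow from Lemmas~\ref{lem:highupper}--\ref{lem:B}. All vertices and bends are integer points with $|x|<2n$ and $1\le y\le m<wn$. After bucket-sorting the edges, we can read off the signs and coordinates in linear time.
\end{proof}

The precise ratio in~\cite{BCDM} is $2(w-1)(w-2)(2w-4)\le4w^3$. It is at least $48$ for $w\ge4$ and at least $1008$ for $w\ge8$, so Theorem~\ref{thm:higher} implies their result.

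\section{Conclusions and Open Questions}

For maximal graphs of pathwidth~3, the optimality of the drawing, its straight edges, and its linear grid size all follow from one chain of nested triangles. For higher pathwidth, the sizes of the sets $P_t$ and $P_s\cap P_t$ determine the crossing number up to an absolute constant. We leave two questions:
\begin{itemize}
\item Is $\rcr(G)=O(\ncr(G))$ for maximal graphs of pathwidth $w$, with a constant independent of~$w$?
\item Inequality~\eqref{eq:interval} and the proof of Lemma~\ref{lem:A} apply to every interval graph, numbered by left endpoints. Does the crossing number of all interval graphs admit a constant-factor approximation?
\end{itemize}

\end{document}
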